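# Counting de Bruijn sequences as perturbations of arbitrary recursions over arbitrary alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coppersmith, Rhoades and VanderKam counted binary de Bruijn sequences by the distance of their feedback function from a linear function. Their answer is a product over the cycles of the linear recursion. We extend it in two ways. First, we prove an exact multivariate product formula, for every alphabet size, that counts the sequences of cycle joins and splits turning a linear recursion into a de Bruijn recursion. Its binary case is equivalent to their theorem. Second, for Hamming distance itself, we drop both the binary and the linear hypotheses. We give an asymptotic formula for the number of $q$-ary de Bruijn functions at distance exactly $k$ from any nonsingular feedback function, uniformly for $\varepsilon q^n\le k\le(1-\varepsilon)q^n$.

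## 1. Introduction

Let $\mathcal A$ be an alphabet of size $q\ge2$, and put $N=q^n$ and $M=q^{n-1}$. Write a *state* in $\mathcal A^n$ as $(a,v)$, with $a\in\mathcal A$ and $v\in\mathcal A^{n-1}$, and call $v$ its *row*.

A function $f:\mathcal A^n\to\mathcal A$ is *nonsingular* if $(a,v)\mapsto(v,f(a,v))$ permutes the states. It is *de Bruijn* if this permutation is a single cycle. De Bruijn functions correspond bijectively to de Bruijn sequences of order $n$, up to shift.

For nonsingular $f$, let $\mathcal N_f(k)$ be the number of de Bruijn functions that differ from $f$ at exactly $k$ states. Put $G_f(y)=\sum_k\mathcal N_f(k)y^k$.

Every nonsingular $g$ can be written uniquely as
$$g(a,v)=f(\sigma_v(a),v),\qquad \sigma_v\in S_q. \tag{1}$$
Its distance from $f$ is $\sum_v\operatorname{mov}\sigma_v$, where $\operatorname{mov}$ counts moved points. So the number of nonsingular functions at distance $k$ from $f$ is
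$$B(k)=[y^k]\,D(y)^M,\qquad D(y)=\sum_{\sigma\in S_q}y^{\operatorname{mov}\sigma}.$$
A proportion $1/N$ of all nonsingular functions are de Bruijn [1].

A *linear* function will mean $\ell(x)=\sum_{i=0}^{n-1}a_ix_i$ over $\mathcal A=\mathbb F_q$ or $\mathbb Z/q\mathbb Z$, with $a_0$ a unit. Let $\mathcal C(\ell)$ be the set of nonzero solutions of $\omega_{j+n}=\sum_i a_i\omega_{j+i}$, up to shift. Write $|\omega|$ for the least period of $\omega$, and $\operatorname{wt}\omega$ for the number of nonzero symbols in one period.

### Previous results

Coppersmith, Rhoades and VanderKam [7, Theorem 1.1] proved that for $q=2$ and linear $\ell$,
$$G_\ell(y)=\frac{D(y)^M}{N}\prod_{\omega\in\mathcal C(\ell)}\bigl(1-t^{\operatorname{wt}\omega}\bigr),\qquad t=\frac{1-y^2}{1+y^2}. \tag{2}$$
Their distance counts rows, so it is half of ours. Formula (2) contains Fryers' formula for primitive recursions (see [7]), which in turn contains the Helleseth–Kløve count of cross-join pairs [9]. The primitive case is discussed further in [5, 11].

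For nonlinear binary $f$ there is an unevaluated determinant for $G_f$ [7, Proposition 3.1]. Related determinants describe Euler tours of 2-in 2-out digraphs [3, 12]. Cycle joining for general binary linear recursions is studied in [6], which lists the extension to $\mathbb F_q$ as a further problem.

To my knowledge, (2) is the strongest previous evaluation of $G_f$, and no counterpart was known for $q\ge3$.

### An exact formula

A *swap* exchanges the values of a feedback function at two distinct states $(a,v)$ and $(a',v)$ in the same row. This is the usual operation that joins two cycles or splits one. Give the swap weight $u_{a-a'}$, where $u_d=u_{-d}$ for $d\neq0$ are variables.

Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, or $\psi(a)=e^{2\pi ia/q}$ on $\mathbb Z/q\mathbb Z$. Put
$$\lambda(\xi)=\sum_{d\ne0}u_d\,(1-\psi(\xi d)).$$

**Theorem 1.** *Let $\ell$ be linear. Let $H_j$ be the sum, over all sequences of $j$ swaps (repetitions allowed) that turn $\ell$ into a de Bruijn function, of the product of their weights. Then*
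$$\sum_{j\ge0}\frac{H_j}{j!}=\frac1N\prod_{\omega\in\mathcal C(\ell)}2\sinh\Bigl(\frac12\sum_{i=1}^{|\omega|}\lambda(\omega_i)\Bigr).$$
*If all $u_d=s$, the right side is $N^{-1}\prod_\omega 2\sinh(qs\operatorname{wt}(\omega)/2)$.*

For $q=2$, a de Bruijn function differing from $\ell$ in $j$ rows contributes $\sinh^j s\,\cosh^{M-j}s$ to the left side. Since $\sum_\omega\operatorname{wt}\omega=M$, Theorem 1 is then exactly (2), with $y^2=\tanh s$.

The lowest-order term is also of interest. The *adjacency graph* of $\ell$ has the cycles of $\ell$ as vertices, and an edge for each swap between two different cycles. Let $p=|\mathcal C(\ell)|$. A sequence of $p$ swaps gives a de Bruijn function exactly when it lists the edges of a spanning tree. So this graph has
$$q^{\,p-n}\prod_{\omega\in\mathcal C(\ell)}\operatorname{wt}\omega$$
spanning trees.

### Hamming distance, for every $q$ and every $f$

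Let $Q=Q_{f,t}$ be the transition matrix of a noisy shift register. In state $x$ it appends $f(x)$ with probability $t+(1-t)/q$, and each other symbol with probability $(1-t)/q$. Put
$$Z_f(t)=\det\bigl((I-Q)|_{\mathbf 1^\perp}\bigr).$$
We show in Section 3 that for linear $\ell$,
$$Z_\ell(t)=\prod_{\omega\in\mathcal C(\ell)}\bigl(1-t^{\operatorname{wt}\omega}\bigr). \tag{3}$$

For $q\ge3$, call every integer $k$ *admissible* and put $B^*(k)=B(k)/N$. For $q=2$, call $k$ admissible if $k\equiv2(\operatorname{cyc}f-1)\pmod 4$, where $\operatorname{cyc}f$ is the number of cycles of $f$, and put $B^*(k)=2B(k)/N$. Each swap changes the number of cycles by one, so $\mathcal N_f(k)=0$ for inadmissible $k$.

**Theorem 2.** *Fix $q\ge2$ and $\varepsilon>0$. There are $c>0$ and $\gamma\in(0,1)$ such that the following holds for all large $n$. Let $f$ be any nonsingular function, let $k\in[\varepsilon N,(1-\varepsilon)N]$ be admissible, and put*
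$$t=1-\frac{qk}{(q-1)N},\qquad \mathcal E=\sum_{m=1}^n\gamma^m\operatorname{tr}Q^m .$$
*Then $\mathcal N_f(k)$ and $Z_f(t)$ are positive, and*
$$\log\frac{\mathcal N_f(k)}{B^*(k)}=\log Z_f(t)+O\Bigl(t^2\mathcal E+N^{-c}\bigl(1+|\log Z_f(t)|\bigr)\Bigr).$$
*All constants depend only on $q$ and $\varepsilon$.*

This choice of $t$ makes the error probability of the noisy register equal to $k/N$. The next corollary spells out what the error term gives.

**Corollary 3.** *In the setting of Theorem 2, the following hold uniformly in $f$, with a possibly smaller $c$.*

**(a)** *Throughout the range,*
$$\log\frac{\mathcal N_f(k)}{B^*(k)}=\log Z_f(t)+O\bigl((\log n+|\log Z_f(t)|)^{1-c}\bigr).$$

**(b)** *There is $t_0=t_0(q)>0$ such that for $|t|\le t_0$,*
$$\mathcal N_f(k)=B^*(k)\,Z_f(t)\,\bigl(1+O(t^2+N^{-c})\bigr).$$

**(c)** *If $|t|\le1/(2qn)$, then $\mathcal N_f(k)=B^*(k)\bigl(1+O(n|t|+N^{-c})\bigr)$.*

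**(d)** *If $\ell$ is a linear recursion of period $N-1$ over $\mathbb F_q$, then throughout the range $\mathcal N_\ell(k)=B^*(k)\exp\bigl(O(t^2+N^{-c})\bigr)$.*

**(e)** *If $\ell(x)=x_0$ and $\alpha=k/N\le1-1/q-\varepsilon$, then*
$$\mathcal N_\ell(k)=B^*(k)\exp\Bigl(-(1+o(1))\frac{(q(1-\alpha))^n}{n}\Bigr).$$

By (3), parts (a) and (b) say that the product in (2) governs Hamming distance over every alphabet. Part (c) gives the same asymptotic count for every $f$ whenever $k$ is within $o(N/n)$ of $(1-1/q)N$, a window far wider than the standard deviation, which has order $\sqrt N$. Part (d) is a $q$-ary version of Fryers' formula. Part (e) shows that the product can be doubly exponentially small in $n$.

For $q\ge3$, the results on Hamming distance are asymptotic, not identities. The literal analogue of (2), with $t=1-yD'(y)/((q-1)D(y))$, is false. For $q=3$, $n=1$ and $\ell=x_0$, its two sides are $2y^3$ and $3y^4(1+y)^2/D(y)$.

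**Sources of the method.** The use of additive characters comes from Fryers and [7]. Detecting full cycles by exterior powers is classical. For Theorem 1 we use it as Alon and Kozma [2] do, following Bacher [4]. Indeed, the case $n=1$, $\ell=x_0$ of Theorem 1 follows from [2, Theorem 1], and with equal weights it is Jackson's formula [10]. The proof of Theorem 2 writes $G_f$ as an expected determinant, and then uses a Lindeberg-type interpolation and the saddle-point method.

## 2. A replacement principle

Let $\mathcal M$ be the set of complex $q\times q$ matrices whose row and column sums are all $1$. It contains $S_q$, as permutation matrices. A matrix $T\in\mathcal M$ is determined by its restriction $T^0$ to the space $V_0$ of vectors with sum zero. Write $J$ for an all-ones matrix, and put
$$K_t=tI+(1-t)J/q,\qquad\text{so that }K_t^0=tI.$$

Fix $f$, and let $P$ be the matrix of its state permutation. For $\mathbf T=(T_v)\in\mathcal M^M$, put
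$$W=P\bigoplus_vT_v,\qquad \Delta(\mathbf T)=\det\bigl((I-W)|_{\mathbf 1^\perp}\bigr),$$
where $T_v$ acts on the states in row $v$. Thus $W$ gives weight $T_v(b,a)$ to the edge $(a,v)\to(v,f(b,v))$ of the de Bruijn graph. If every $T_v=K_t$, then $W=Q$ and $\Delta=Z_f(t)$.

If $T_v=\sigma_v$, then $W$ is the state permutation of the function $g$ in (1). In that case $\det(I-zW)$ is the product of $1-z^m$ over the cycle lengths $m$. So $\Delta=N$ if $g$ is de Bruijn, and $\Delta=0$ otherwise. Hence
$$N\,G_f(y)=\sum_{(\sigma_v)}\Delta\bigl((\sigma_v)\bigr)\prod_vy^{\operatorname{mov}\sigma_v}. \tag{4}$$

Let $\mathcal P$ be the space of functions on $\mathcal M$ spanned by the minors of $T^0$, that is, by the entries of $\Lambda^jT^0$ for $0\le j\le q-1$. We use two facts.

- **(P1)** As a function of any one $T_v$, $\Delta$ belongs to $\mathcal P$. Indeed, up to sign, $\Delta$ is the determinant of $P^{-1}-\bigoplus T_v$ on $\mathbf 1^\perp$. On this space $\bigoplus T_v$ is the direct sum of an identity map and the maps $T_v^0$. Now expand in the minors of $T_v^0$.
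- **(P2)** Every $p\in\mathcal P$ is affine along any line whose direction has rank one, because minors have this property. This applies to the direction $\tau-I$ when $\tau$ is a transposition.

The representations $\Lambda^jV_0$ of $S_q$, for $0\le j\le q-1$, are irreducible and pairwise nonisomorphic [8, Proposition 3.12 and Exercise 4.6]. Let $\chi_j$ be their characters. By Schur's lemma, every class function $w$ satisfies
$$\sum_\sigma w(\sigma)\Lambda^j\sigma^0=\hat w_jI,\qquad \hat w_j=\sum_\sigma w(\sigma)\frac{\chi_j(\sigma)}{\chi_j(1)} .$$
When $D(y)\neq0$, let $\mu(y)=(\mu_1(y),\dots,\mu_{q-1}(y))$ be these scalars for $w(\sigma)=y^{\operatorname{mov}\sigma}/D(y)$.

Say that a finitely supported random matrix $T\in\mathcal M$ *has moments* $\mu$ if $\mathbb E\,\Lambda^jT^0=\mu_jI$ for $1\le j\le q-1$. The moments determine $\mathbb E\,p(T)$ for all $p\in\mathcal P$. Applying (P1) to (4), one row at a time, gives the following.

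**Lemma 4.** *If the $T_v$ are independent and each has moments $\mu(y)$, then*
$$\Phi(y):=\frac{N\,G_f(y)}{D(y)^M}=\mathbb E\,\Delta(\mathbf T).$$

For $q=2$ there is only one moment, and we may take the constant matrix $T_v=K_{\mu_1(y)}$. For $q\ge3$ this would require $\mu_j=\mu_1^j$, which fails in general. We will use random matrices instead.

Since $\chi_1=q-1-\operatorname{mov}$, we have
$$\mu_1(y)=1-\frac{yD'(y)}{(q-1)D(y)}. \tag{5}$$
For $r>0$, the quantity $rD'(r)/D(r)$ increases from $0$ to $q$, and its derivative with respect to $\log r$ is a positive variance. Orthogonality of characters gives $\mu(1)=0$, and $\mu_j'(1)=0$ for $j\ge2$. So on compact subsets of $(0,\infty)$,
$$\mu_j(r)=O\bigl(\mu_1(r)^2\bigr)\qquad(j\ge2). \tag{6}$$

For $0<\kappa<1/q$, let $\mathcal D_\kappa\subset\mathcal M$ be the convex set of real matrices with all entries at least $\kappa$.

**Lemma 5.** *There is an open set $\mathcal U\subset\mathbb R^{q-1}$, containing $\mu(r)$ for all $r>0$, with the following property. For every compact $\mathcal K\subset\mathcal U$ there is $\kappa>0$ such that each point of $\mathcal K$ is the moment vector of a random matrix in $\mathcal D_\kappa$.*

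*Proof.* Let $\mathcal U$ be the set of vectors $(\hat w_j)_{j\ge1}$, where $w$ ranges over strictly positive class functions of total mass $1$. It is open because the $\chi_j$ are linearly independent.

Choose $\rho<1$ so close to $1$ that $(\rho^{-j}\mu_j)_j\in\mathcal U$ for all $\mu\in\mathcal K$. Draw $\sigma$ from a corresponding $w$. Then $\sigma K_\rho$ has moments $\mu$, and its entries are at least $(1-\rho)/q$. ∎

## 3. Linear recursions: proof of (3) and Theorem 1

**Lemma 6.** *Let $f=\ell$ be linear. Suppose $T_v(b,a)=\varphi(b-a)$ for all $v$, where $\sum_d\varphi(d)=1$. Put $\hat\varphi(\xi)=\sum_d\varphi(d)\psi(-\xi d)$. Then*
$$\operatorname{tr}W^m=\sum_{\omega}\prod_{j=1}^m\hat\varphi(\omega_j), \tag{7}$$
*where the sum is over all solutions of the recursion whose period divides $m$. Moreover,*
$$\Delta(\mathbf T)=\prod_{\omega\in\mathcal C(\ell)}\Bigl(1-\prod_{j=1}^{|\omega|}\hat\varphi(\omega_j)\Bigr).$$

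*Proof.* Closed walks of length $m$ in the de Bruijn graph correspond to sequences $x\in\mathcal A^{\mathbb Z/m\mathbb Z}$. By Fourier inversion,
$$\begin{aligned}
\operatorname{tr}W^m&=\sum_x\prod_j\varphi\Bigl(a_0^{-1}\Bigl(x_{j+n}-\sum_ia_ix_{j+i}\Bigr)\Bigr)\\
&=q^{-m}\sum_{\xi}\Bigl(\prod_j\hat\varphi(\xi_j)\Bigr)\sum_x\psi\Bigl(a_0^{-1}\sum_jx_j\Bigl(\xi_{j-n}-\sum_ia_i\xi_{j-i}\Bigr)\Bigr).
\end{aligned}$$
The sum over $x$ is $q^m$ if $\omega_j=\xi_{-j}$ satisfies the recursion, and is $0$ otherwise. This proves (7).

Substituting (7) into $\det(I-zW)=\exp(-\sum_mz^m\operatorname{tr}W^m/m)$ gives
$$\det(I-zW)=(1-z)\prod_{\omega\in\mathcal C(\ell)}\Bigl(1-z^{|\omega|}\prod_{j=1}^{|\omega|}\hat\varphi(\omega_j)\Bigr).$$
Divide by $1-z$ and set $z=1$. ∎

For $T_v=K_t$ we have $\hat\varphi(0)=1$ and $\hat\varphi(\xi)=t$ for $\xi\ne0$. This proves (3).

*Proof of Theorem 1.* For a transposition $\tau=(a\ a')$, put $u_\tau=u_{a-a'}$. A swap multiplies one $\sigma_v$ in (1) by a transposition, and swaps in different rows commute. So $N\sum_jH_j/j!$ is the sum of $\Delta((\sigma_v))$ over all $(\sigma_v)$, with each $\sigma_v$ weighted by its coefficient in the group algebra element $\exp(\sum_\tau u_\tau\tau)$.

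Put $u=\sum_\tau u_\tau$ and $Y=\sum_\tau u_\tau(\tau-I)$. By (P2), $\Lambda^j\tau^0-I$ is the derivative of $T\mapsto\Lambda^jT^0$ at $I$ in the direction $\tau-I$. Therefore $\sum_\tau u_\tau(\Lambda^j\tau^0-I)$ generates the one-parameter group $s\mapsto\Lambda^j(e^{sY})^0$, and
$$\exp\Bigl(\sum_\tau u_\tau\Lambda^j\tau^0\Bigr)=e^{u}\,\Lambda^j(e^Y)^0 .$$
By (P1), it follows that
$$N\sum_j\frac{H_j}{j!}=e^{Mu}\,\Delta(e^Y,\dots,e^Y).$$

The matrix $e^Y$ has the form required in Lemma 6, with $\hat\varphi=e^{-\lambda}$. Each nonzero symbol occurs $M$ times in total among the cycles of $\ell$, and $\lambda(0)=0$. Hence
$$\sum_{\omega\in\mathcal C(\ell)}\sum_{i=1}^{|\omega|}\lambda(\omega_i)=M\sum_\xi\lambda(\xi)=2Mu .$$
Distribute $e^{Mu}$ over the factors given by Lemma 6, using $e^{x/2}(1-e^{-x})=2\sinh(x/2)$. This gives the formula. If all $u_d=s$, then $\lambda(\xi)=qs$ for $\xi\neq0$. ∎

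## 4. Estimates for the determinant

From now on, $f$ is arbitrary and $n$ is large. The positive constants $C$ and $c$ may change from line to line. They depend only on $q$ and on fixed parameters such as $\rho$, $\kappa$ or a compact set, and never on $n$ or $f$. Matrix norms are Euclidean operator norms. Put
$$L=n^4,\qquad h=2+\sum_{m\le L}\frac1m=O(\log n).$$

Let $\Pi=\bigoplus_vK_0$ and $A=P\Pi$. Then $A$ is $1/q$ times the adjacency matrix of the de Bruijn graph. In particular $A^n=J/N$, and $\operatorname{tr}A^m=1$ for $m\geq1$.

**Lemma 7.** *Fix $\rho\in(0,1)$, and put $\vartheta=(1/q+\rho^2(1-1/q))^{1/2}<1$. Suppose $\|T_v^0\|\le\rho$ for all $v$. Then:*

1. *Every entry of $W^m$ has modulus at most $\vartheta^{\min(m,n)}$.*
2. *$\sum_{m\ge L}\|W^m-J/N\|\le CN^{-3}$.*
3. *The series $X(\mathbf T)=-\sum_{m\ge1}(\operatorname{tr}W^m-1)/m$ converges uniformly, and its terms with $m>L$ contribute $O(N^{-2})$. Moreover $\Delta=e^X$ and $|X|\le CN^{1-c}$.*

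*Proof.* (1) Each column of $T_v$ has norm at most $\vartheta$. For $m\le n$, distinct walks of length $m$ from a state $x$ have distinct endpoints. Hence $\|W^me_x\|\le\vartheta^m$. For $m>n$, use $\|W\|\le1$.

(2) Let $u_0\perp\mathbf 1$, and put $u_i=W^iu_0$ and $d_i=\|(I-\Pi)u_i\|$. Then
$$\|u_{i+1}\|^2\le\|u_i\|^2-(1-\rho^2)d_i^2,\qquad \|u_{i+1}-Au_i\|\le d_i.$$
Since $A^nu_0=0$ and $\|A\|\le1$,
$$\|u_n\|^2\le n\sum_{i<n}d_i^2\le\frac{n}{1-\rho^2}\bigl(\|u_0\|^2-\|u_n\|^2\bigr).$$
So $W^n$ has norm at most $1-c/n$ on $\mathbf 1^\perp$. Therefore $\|W^m-J/N\|\le Ce^{-cm/n^2}$, which gives (2).

(3) Everything except the bound on $|X|$ follows from (2). There are $q^m$ closed walks of length $m$, so (1) gives
$$|\operatorname{tr}W^m|\le\min\bigl(q^m,N\vartheta^{\min(m,n)}\bigr)\le\max\bigl(N^{1/2},N\vartheta^{n/2}\bigr).$$
Now sum over $m\le L$. ∎

If $T\in\mathcal D_\kappa$, then $T-\kappa J$ is $1-q\kappa$ times a doubly stochastic matrix. So Lemma 7 applies to $\mathbf T\in\mathcal D_\kappa^M$, with $\rho=1-q\kappa$. In this case $X$ is real, all traces are nonnegative, and
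$$1+\sum_{m\le L}\frac{\operatorname{tr}W^m}{m}\le h-X. \tag{8}$$

Call a closed walk $x_0,\dots,x_i=x_0$ *simple* if $x_0,\dots,x_{i-1}$ lie in distinct rows. Let $\Sigma_i$ be the contribution of simple closed walks to $\operatorname{tr}W^i$.

**Lemma 8.** *For $\mathbf T\in\mathcal D_\kappa^M$ there are $q\times q$ matrices $R_v$ with the following properties.*

1. *If $E$ has zero row and column sums, then replacing $T_v$ by $T_v+E$ multiplies $\Delta$ by $\det(I-R_vE)$. In particular, the derivative of $X$ in this direction is $-\operatorname{tr}(R_vE)$.*
2. *$\sum_v\|R_v\|\le CL(h-X)$.*
3. *If $\Gamma$ is a set of $i\le n$ rows, then $\sum_{v\in\Gamma}\|R_v\|\le Ci^{1-c}$. In particular $\|R_v\|\le C$.*
4. *$\sum_v\|R_v\|^2\le C\sum_{i\le n}i^3\vartheta^i\,\Sigma_i+CN^{-c}(h-X)$.*

*Proof.* The matrix $\mathcal G=\sum_{m\ge0}(W^m-J/N)$ inverts $I-W$ on $\mathbf 1^\perp$ and kills $\mathbf 1$. Let $R_v$ be the diagonal block of $\mathcal GP$ belonging to row $v$. Then (1) is the matrix determinant lemma.

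Let $b_m(v)$ be the trace of the diagonal block of $W^m$ belonging to $v$. That block equals $FT_v$, where $F$ is the corresponding block of $W^{m-1}P$. The entries of $F$ are nonnegative and those of $T_v$ are at least $\kappa$, so the entries of $F$ sum to at most $b_m(v)/\kappa$. By Lemma 7(2),
$$\|R_v\|\le C\sum_{m\le L}b_m(v)+\frac{CL}{N}. \tag{9}$$
We also have
$$b_m(v)\le q\,\vartheta^{\min(m,n)},\qquad \sum_vb_m(v)=\operatorname{tr}W^m\le q^m. \tag{10}$$
Summing (9) over $v$ and using (8) proves (2).

For (3), use the second bound in (10) when $m\le\frac12\log_qi$, and the first otherwise. This gives
$$\sum_{v\in\Gamma}\|R_v\|\le C\bigl(i^{1/2}+i\vartheta^{(\log_qi)/2}+iL\vartheta^n+iL/N\bigr)\le Ci^{1-c}.$$

For (4), Cauchy–Schwarz gives $(\sum_mb_m(v))^2\le C\sum_mm^2b_m(v)^2$. Using (9) and (10), and then (8) for the terms with $m>n$, we obtain
$$\sum_v\|R_v\|^2\le C\sum_{m\le n}m^2\vartheta^m\operatorname{tr}W^m+CN^{-c}(h-X).$$
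It remains to prove that
$$\operatorname{tr}W^m\le\frac{qm}{\kappa}\sum_{i\le m}\Sigma_i. \tag{11}$$

In a closed walk $x_0,\dots,x_m$, choose a shortest segment $x_j,\dots,x_{j+i}$, with $i\ge1$, whose ends lie in the same row. There are at most $m$ choices of $j$. Given $j$ and the segment, all possible completions have total weight at most an entry of $W^{m-i}$, hence at most $1$.

States in the same row have the same successors in the de Bruijn graph. So replacing the initial state $x_j$ by $x_{j+i}$ turns the segment into a simple closed walk. This map is at most $q$-to-one, and the new weight is at least $\kappa$ times the old. This proves (11). ∎

## 5. The generating function on the positive axis

**Proposition 9.** *Let $r$ range over a compact subset of $(0,\infty)$, and put $t=\mu_1(r)$. There is $\gamma\in(0,1)$ such that, with $\mathcal E$ as in Theorem 2,*
$$\log\Phi(r)=\log Z_f(t)+O\bigl(t^2\mathcal E+N^{-c}(1+|\log Z_f(t)|)\bigr).$$

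*Proof.* If $t=0$, then $r=1$ and $K_0$ has moments $\mu(1)$, so $\Phi(r)=Z_f(t)$. Assume $t\ne0$.

**Step 1: choosing the random matrices.** We claim that
$$\mu(r)=(1-\beta)(t,t^2,\dots,t^{q-1})+\beta\tilde\mu,$$
where $0<\beta\le\min(1,Ct^2)$ and $\tilde\mu$ lies in a fixed compact subset of $\mathcal U$.

For $|t|\le t_1$, take $\beta=C_1t^2$. If $C_1$ is large and then $t_1$ is small, (6) shows that $\tilde\mu$ lies in any prescribed ball around $0=\mu(1)\in\mathcal U$. For $|t|>t_1$, take $\beta=1$. This proves the claim.

By Lemma 5 there is a random $T'\in\mathcal D_\kappa$ with moments $\tilde\mu$. Since $\tilde\mu_1=t$, we have $\mathbb E\,T'=K_t$. In particular $K_t\in\mathcal D_\kappa$.

For $s\in[0,\beta]$, let the $T_v$ be independent, each equal to $K_t$ with probability $1-s$ and otherwise distributed as $T'$. Write $\mathbb E_s$ for expectation under this law, and put
$$\phi(s)=\log\mathbb E_s\Delta,\qquad \mathbb E_s^*[\,\cdot\,]=\frac{\mathbb E_s[\Delta\,\cdot\,]}{\mathbb E_s\Delta}.$$
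Then $\phi(0)=\log Z_f(t)$, and $\phi(\beta)=\log\Phi(r)$ by Lemma 4.

**Step 2: differentiating.** Take $T'$ independent of $\mathbf T$. The product rule and Lemma 8(1) give
$$\phi'(s)=\sum_v\mathbb E_s^*\,\mathbb E_{T'}\Bigl[\det\bigl(I-R_v(T'-T_v)\bigr)-\det\bigl(I-R_v(K_t-T_v)\bigr)\Bigr].$$
The constant terms cancel. The terms linear in $R_v$ cancel because $\mathbb E\,T'=K_t$. Since $\|R_v\|\le C$,
$$|\phi'(s)|\le C\,\mathbb E_s^*\sum_v\|R_v\|^2. \tag{12}$$

**Step 3: bounding the right side.** Fix a simple closed walk of length $i\le n$. Let $\Gamma$ be its set of rows and $w$ its weight. Let $\Delta^\Gamma$ be the value of $\Delta$ after replacing $T_v$ by $K_t$ for all $v\in\Gamma$.

Integrate the derivative of $X$ along the segment between these two configurations. The segment lies in $\mathcal D_\kappa^M$, so Lemma 8(3) gives $|\log(\Delta/\Delta^\Gamma)|\le Ci^{1-c}$. As $\Delta^\Gamma$ is independent of $w$,
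$$\mathbb E_s^*w\le e^{2Ci^{1-c}}\,\mathbb E_sw .$$
The walk is simple, so the factors of $w$ are independent, and $\mathbb E_sw$ is its weight in $Q$. Therefore
$$\mathbb E_s^*\Sigma_i\le e^{2Ci^{1-c}}\operatorname{tr}Q^i.$$

Also $\mathbb E_s^*e^{-X}=e^{-\phi(s)}$, so Jensen's inequality gives $\mathbb E_s^*X\ge\phi(s)$.

Put $\gamma=\sqrt\vartheta$. Then $i^3\vartheta^ie^{2Ci^{1-c}}=O(\gamma^i)$. So (12) and Lemma 8(4) yield
$$|\phi'(s)|\le C\mathcal E+CN^{-c}\bigl(h-\phi(s)\bigr).$$
Thus $\Omega=\max_{s\le\beta}|\phi(s)-\phi(0)|$ satisfies
$$\Omega\le C\beta\mathcal E+CN^{-c}\bigl(h+|\phi(0)|+\Omega\bigr).$$
Absorb the last $\Omega$ into the left side, and absorb $h$ by decreasing $c$. Since $\beta\le Ct^2$, the proposition follows. ∎

## 6. Extracting coefficients

Let $\mathcal R$ be the positive real axis if $q\ge3$. If $q=2$, let $\mathcal R$ be the union of the real and imaginary axes.

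**Lemma 10.** *Uniformly for $y$ in a compact subset of $\mathbb C\setminus(\mathcal R\cup\{0\})$,*
$$|G_f(y)|\le D(|y|)^Me^{-cM}.$$

*Proof.* Give $\mathcal P$ the norm $\|p\|=\max\{|p(T)|:\|T^0\|\le1\}$. The functional
$$\mathcal L_y(p)=\sum_\sigma y^{\operatorname{mov}\sigma}p(\sigma)$$
has norm at most $D(|y|)$. We first show that the inequality is strict for nonzero $y\notin\mathcal R$.

Suppose equality holds at $y=re^{i\theta}$. Then some $p$ of norm $1$ satisfies $p(\sigma)=e^{-i\theta\operatorname{mov}\sigma}$ for all $\sigma$. For a transposition $\tau$ and $|z|\le1$, the matrix
$$\sigma\Bigl(\frac{1+z}2I+\frac{1-z}2\tau\Bigr)$$
has norm at most $1$. By (P2), the value of $p$ on it has the form $a+bz$. We have $|a|+|b|\le1$ and $|a+b|=|a-b|=1$, which force $ab=0$. Hence $p(\sigma\tau)=\pm p(\sigma)$.

For $q=2$, this says that $e^{2i\theta}=\pm1$, so $y\in\mathcal R$.

For $q\ge3$, comparing a transposition with a 3-cycle gives $e^{i\theta}=\pm1$. Suppose $e^{i\theta}=-1$. Then $p(\tau)=p(I)=1$ for all transpositions $\tau$. By (P2), the derivative of $p$ at $I$ vanishes in the direction $\sum_\tau(\tau-I)=J-qI$. So the polynomial $F(z)=p(K_z)$ satisfies $F(1)=1$ and $F'(1)=0$, and $|F|\le1$ on the unit disc.

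Such a polynomial is constant. Otherwise $F(z)=1+b(1-z)^d+\cdots$ with $b\ne0$ and $d\ge2$, and then $\operatorname{Re}F>1$ at some point of the disc near $1$. Hence $p(K_0)=1$. But $K_0$ has the same moments as a uniform permutation. So $p(K_0)$ is the average of $(-1)^{\operatorname{mov}\sigma}$, which is less than $1$. This contradiction shows that $y\in\mathcal R$.

By continuity, there is $c_1>0$ such that $\|\mathcal L_y\|\le e^{-2c_1}D(|y|)$ on the given compact set. Applying this bound in (4), one row at a time, gives
$$N|G_f(y)|\le e^{-2c_1M}D(|y|)^M\max_{\|T_v^0\|\le1}|\Delta(\mathbf T)| .$$

For such $\mathbf T$, the polynomial $z\mapsto\Delta((T_vK_z)_v)$ has degree at most $N$. By Lemma 7, its modulus is at most $\exp(CN^{1-c})$ on $|z|=\rho$, for any fixed $\rho\in(0,1)$. Divide it by $z^N$ and apply the maximum principle on $|z|\ge\rho$. This gives $|\Delta(\mathbf T)|\le\rho^{-N}\exp(CN^{1-c})$. Choosing $\rho$ with $\rho^{-q}\le e^{c_1}$ completes the proof. ∎

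**Proposition 11.** *Let $k\in[\varepsilon N,(1-\varepsilon)N]$ be admissible, and define $r>0$ by $rD'(r)/D(r)=k/M$. Then*
$$\log\frac{\mathcal N_f(k)}{B^*(k)}=\log\Phi(r)+O\bigl(N^{-c}(1+|\log\Phi(r)|)\bigr).$$

*Proof.* The number $r$ lies in a compact subset of $(0,\infty)$ that depends only on $q$ and $\varepsilon$. All choices below are uniform in $r$.

**Step 1: a holomorphic family of random matrices.** Fix distinct $s_1,\dots,s_{q-1}\in(0,\frac12)$. For a small constant $\eta>0$, define $\tilde\mu$ by
$$\mu_j(r)=\bigl(1-(q-1)\eta\bigr)\tilde\mu_j+\eta\sum_is_i^j\qquad(1\le j\le q-1).$$
Then $\tilde\mu$ stays in a compact subset of $\mathcal U$. Let $T'$ be a random matrix with these moments, as given by Lemma 5.

The Jacobian $(js_i^{j-1})$ of the power sums is nonsingular, by the Vandermonde determinant. By the inverse function theorem there are holomorphic functions $s_i(z)$ on a fixed disc $|z|\le\delta$ such that
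$$\mu_j(re^z)=\bigl(1-(q-1)\eta\bigr)\tilde\mu_j+\eta\sum_is_i(z)^j .$$
They are real for real $z$, and they satisfy $s_i(0)=s_i$ and $|s_i(z)|\le\frac34$.

Independently for each $v$, choose the function $T_v(z)$ to be $K_{s_i(z)}$ with probability $\eta$ for each $i$. Otherwise let it be a constant matrix distributed as $T'$. Then $T_v(z)$ has moments $\mu(re^z)$. Put $x(z)=X(\mathbf T(z))$. By Lemmas 4 and 7,
$$\Phi(re^z)=\mathbb E\,e^{x(z)} .$$
Each realization of $x$ is holomorphic, is real on the real axis, and satisfies $|x|\le CN^{1-c}$.

Cauchy's estimate gives $|x'(0)|\le CN^{1-c}$. Since $\mathbf T(0)\in\mathcal D_\kappa^M$ for a fixed $\kappa$, Lemma 8(1) and (2) also give $|x'(0)|\le CL(h-x(0))$. Multiplying the two bounds, we get
$$\frac{x'(0)^2}{M}\le CN^{-c}\bigl(h-x(0)\bigr). \tag{13}$$

**Step 2: a saddle point for each realization.** Shrinking $\delta$ if necessary, put
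$$\Psi(z)=\log\frac{D(re^z)}{D(r)}-\frac{kz}M,\qquad \Theta=\Psi+\frac xM .$$
Then $\Psi(0)=\Psi'(0)=0$, and $V:=\Psi''(0)\ge c$. On $|z|\le\delta/2$, the function $\Theta-\Psi$ and its first three derivatives are $O(N^{-c})$. So $\Theta$ has a real critical point $z_0=O(|x'(0)|/M)=O(N^{-c})$, with
$$M\Theta(z_0)=x(0)+O\bigl(x'(0)^2/M\bigr),\qquad \Theta''(z_0)=V+O(N^{-c}).$$

Fix a small constant $\theta_0>0$. For $|\theta|\le\theta_0$,
$$\Theta(z_0+i\theta)=\Theta(z_0)-\tfrac12\Theta''(z_0)\theta^2+O(|\theta|^3),$$
and the real part of this is at most $\Theta(z_0)-V\theta^2/4$.

Move the segment $[-i\theta_0,i\theta_0]$ to the line $\operatorname{Re}z=z_0$. The two horizontal pieces contribute $O(e^{-cM})$ to the integral of $e^{M\Theta}$. This is negligible because $M\Theta(z_0)=O(N^{1-c})$. Laplace's method now gives
$$\frac1{2\pi}\int_{-\theta_0}^{\theta_0}e^{M\Psi(i\theta)+x(i\theta)}\,d\theta=\frac{1+O(N^{-c})}{\sqrt{2\pi MV}}\exp\Bigl(x(0)+O\bigl(x'(0)^2/M\bigr)\Bigr). \tag{14}$$

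**Step 3: averaging.** Put $U=e^{x(0)-h}$, which lies in $(0,1]$ by (8). By (13), the last exponential in (14) lies between $e^hU^{1+\zeta}$ and $e^hU^{1-\zeta}$, where $\zeta=CN^{-c}$. Jensen's inequality gives
$$\mathbb E\,U^{1+\zeta}\ge(\mathbb E\,U)^{1+\zeta},\qquad \mathbb E\,U^{1-\zeta}\le(\mathbb E\,U)^{1-\zeta}.$$
Since $\mathbb E\,U=e^{-h}\Phi(r)$, averaging (14) yields
$$\frac1{2\pi}\int_{-\theta_0}^{\theta_0}e^{M\Psi(i\theta)}\Phi(re^{i\theta})\,d\theta=\frac{\Phi(r)}{\sqrt{2\pi MV}}\exp\Bigl(O\bigl(N^{-c}(1+|\log\Phi(r)|)\bigr)\Bigr). \tag{15}$$

**Step 4: Cauchy's formula.** Suppose $q\ge3$. In Cauchy's formula for $\mathcal N_f(k)$ on $|y|=r$, the arc $|\theta|\le\theta_0$ contributes $N^{-1}D(r)^Mr^{-k}$ times (15). The rest of the circle is negligible by Lemma 10, because $\Phi(r)\ge\exp(-CN^{1-c})$.

The polynomial $D$ has terms of degrees $0$, $2$ and $3$, so $|D(y)|<D(|y|)$ for nonzero $y$ off the positive axis. Hence (14) with $x=0$ gives
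$$B(k)=\frac{D(r)^Mr^{-k}}{\sqrt{2\pi MV}}\bigl(1+O(N^{-c})\bigr).$$
Dividing proves the proposition for $q\ge3$.

For $q=2$, all exponents in $G_f$ are congruent to $k$ modulo $4$. So the Cauchy integrand for $\mathcal N_f(k)$ has period $\pi/2$ in $\theta$, and there are four equal main arcs. The integral for $B(k)$ has two. This accounts for the factor $2$ in $B^*(k)$. ∎

*Proof of Theorem 2.* By (5), the number $r$ in Proposition 11 satisfies $\mu_1(r)=t$. Combine Propositions 9 and 11. ∎

## 7. Proof of Corollary 3

Write $Z=Z_f(t)$. In the range considered, $K_t\in\mathcal D_\kappa$ for a fixed $\kappa$. So Lemma 7 and (8) apply to $Q$, with $X=\log Z$.

**(a)** Put $\Xi=h+|\log Z|$. For $m\le n$ and $0<c<1$, (8) gives
$$\operatorname{tr}Q^m\le\min(q^m,m\Xi)\le mq^{cm}\,\Xi^{1-c}.$$
Take $c$ so small that $\gamma q^c<1$. Then $\mathcal E=O(\Xi^{1-c})$. Since $|\log Z|=O(N)$, the other error term in Theorem 2 is also $O(\Xi^{1-c})$.

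**(b)** Take $\gamma$ and $c$ from Theorem 2 with $\varepsilon=1/(2q)$. This range of $k$ covers $|t|\le1/(2q)$. Choose $0<t_0\le1/(2q)$ with
$$\gamma(1+qt_0)<1,\qquad 1+qt_0\le q^{c/3}.$$

For $|t|\le t_0$, the entries of $Q$ are at most $(1+qt_0)/q$. So $\operatorname{tr}Q^m\le(1+qt_0)^m$, and $\mathcal E=O(1)$.

There is exactly one walk of length $n$ between any two states, so the entries of $Q^n$ are at most $(1+qt_0)^n/N$. Since $Q$ is doubly stochastic, the same bound holds for all higher powers. Thus $|\log Z|\le Ch(1+qt_0)^n=O(N^{c/2})$. The error in Theorem 2 is therefore $O(t^2+N^{-c/2})$.

**(c)** We have $Q=A+t(P-A)$, and $A^n=0$ on $\mathbf 1^\perp$. Hence
$$Z=\det(I-tF),\qquad F=\sum_{i=0}^{n-1}A^i(P-A).$$
The determinant may be taken on the whole space, since $F\mathbf 1=0$. Entrywise, $|F|\le q\sum_{i=1}^nA^i$. As $\operatorname{tr}A^m=1$, we get $|\operatorname{tr}F^j|\le(qn)^j$. Therefore
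$$|\log Z|\le\sum_{j\ge1}\frac{(qn|t|)^j}{j}=O(n|t|).$$
Now apply (b).

**(d)** By (7), $\operatorname{tr}Q^m=1$ for $m<N-1$, so $\mathcal E=O(1)$. By (3), $Z=1-t^{(q-1)M}=1+O(e^{-cM})$. Apply Theorem 2.

**(e)** Here $t$ lies in a compact subset of $(0,1)$. With $g=\gcd(m,n)$, formula (7) gives
$$\operatorname{tr}Q^m=\bigl(1+(q-1)t^{m/g}\bigr)^g .$$
For $m=n$, this equals $(q(1-\alpha))^n$, which grows exponentially in $n$. For $m\ne n$, either $g\le n/2$ or $m/g\ge2$, so the trace is smaller by a factor exponential in $n$. Lemma 7(3) then gives $\log Z\sim-(q(1-\alpha))^n/n$. Apply (a). ∎

## References

1. T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, *Simon Stevin* 28 (1951), 203–217.
2. G. Alon and G. Kozma, The probability of long cycles in interchange processes, *Duke Math. J.* 162 (2013); arXiv:1009.3723.
3. N. Anari, Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time, arXiv:2605.29566.
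4. R. Bacher, Valeur propre minimale du laplacien de Coxeter pour le groupe symétrique, *J. Algebra* 167 (1994), 460–472.
5. Z. Chang, M. F. Ezerman, A. A. Fahreza, S. Ling, J. Szmidt and H. Wang, Binary de Bruijn sequences via Zech's logarithms, arXiv:1705.03150.
6. Z. Chang, M. F. Ezerman, S. Ling and H. Wang, On binary de Bruijn sequences from LFSRs with arbitrary characteristic polynomials, arXiv:1611.10088.
7. D. Coppersmith, R. C. Rhoades and J. M. VanderKam, Counting De Bruijn sequences as perturbations of linear recursions, arXiv:1705.07835.
8. W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.
9. T. Helleseth and T. Kløve, The number of cross-join pairs in maximum length linear sequences, *IEEE Trans. Inform. Theory* 37 (1991), 1731–1733.
10. D. M. Jackson, Some combinatorial problems associated with products of conjugacy classes of the symmetric group, *J. Combin. Theory Ser. A* 49 (1988), 363–369.
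11. J. Szmidt, Nonlinear feedback shift registers and Zech logarithms, arXiv:1710.09556.
12. L. Traldi, Circuit partitions and signed interlacement in 4-regular graphs, arXiv:1607.04233.
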